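\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Zh}{\widehat{\mathbb Z}}

\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\newtheorem*{TheoremD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

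\title[Abstract homomorphisms to semisimple Lie groups]
{Abstract homomorphisms from locally compact groups to semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected noncompact simple Lie group with trivial center which has a
compact Cartan subgroup. We prove that every abstract homomorphism with Zariski dense
image from an arbitrary locally compact group to $G$ is continuous. As a consequence,
no proper Zariski dense subgroup of $G$ carries a nondiscrete locally compact group
topology.

We also prove that no compact group has a dense abstract image in the full isometry
group of a symmetric space of noncompact type. This fails already for the group of
orientation preserving isometries of hyperbolic $3$-space. The proofs rest on the Galois
symmetry of products of conjugacy classes in finite groups.
\end{abstract}

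\maketitle

\section{Introduction}

This article is concerned with the following problem.
\begin{quote}
\emph{Suppose that a locally compact group $L$ is mapped by an abstract homomorphism onto
a Zariski dense subgroup of a semisimple Lie group. Does the geometry of the target force
the homomorphism to be continuous, whatever $L$ may be?}
\end{quote}
For discrete targets, theorems which assume nothing about the locally compact group $L$
go back to Dudley \cite{Dudley}. Kramer and Varghese \cite{KV} proved such theorems for
graph products and for a large class of groups with small abelian and torsion subgroups.
Their class contains all discrete linear groups. The difficulty in the problem above
therefore lies with dense images.

The classical continuity theorems for Lie groups, due to van der Waerden \cite{vdW},
Freudenthal \cite{Freudenthal} and Borel--Tits \cite{BT}, require that the domain is
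itself a Lie group or an algebraic group. Kramer \cite{Kramer} showed that an abstract
\emph{isomorphism} from a $\sigma$-compact locally compact group onto an absolutely simple
Lie group is a homeomorphism, see also \cite{BHK}. An isomorphism allows one to pull back
one-parameter subgroups and compact subgroups of the target, whereas a dense subgroup
need not contain any. For compact domains, Nikolov and Segal \cite{NS2} proved that finitely
generated abstract quotients are finite, and Nikolov, Schneider and Thom \cite{NST} proved
that a compact simple Lie group is not an abstract quotient of a product of finite groups.
The latter proof uses a bi-invariant metric on the target, which a noncompact simple Lie
group does not have.

All topological groups in this article are Hausdorff, and $L^\circ$ is the identity
component of $L$. A homomorphism is called \emph{abstract} when no continuity is
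assumed. Our first result holds for every symmetric space of noncompact type.

\begin{TheoremA}
Let $X$ be a Riemannian symmetric space of noncompact type and positive dimension, and let
$\varphi:K\to\Isom(X)$ be an abstract homomorphism from a compact group $K$. Then the
closure of $\varphi(K)$ does not contain all geodesic symmetries of $X$. In particular,
$\varphi(K)$ is not dense.
\end{TheoremA}

The symmetries are essential here. The profinite group $\SL_2(\Z_p)$ does have a dense
abstract image in $\Isom(\mathbb H^3)^\circ=\PSL_2(\CC)$, see Section~\ref{Remarks}.

Let $\g$ be a real semisimple Lie algebra. A subgroup of $\Aut(\g)$ is called
\emph{Zariski dense} if its Zariski closure in $\GL(\g)$ contains the adjoint group
$\Aut(\g)^\circ$. We say that $\g$ has \emph{equal rank} if its Cartan involutions lie in
$\Aut(\g)^\circ$. This happens precisely when $\Aut(\g)^\circ$ has a compact Cartan
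subgroup \cite[IX \S5]{Helgason}. Examples are $\mathfrak{sp}_{2n}(\R)$,
$\mathfrak{su}(p,q)$, $\mathfrak{so}(2p,q)$, $\mathfrak{so}^*(2n)$, $\mathfrak{sp}(p,q)$,
and all real forms of $G_2$, $F_4$, $E_7$ and $E_8$. From Theorem A we derive our main
result.

\begin{TheoremB}
Let $\g$ be a real semisimple Lie algebra of equal rank without compact ideals, and let $L$
be a locally compact group. Then every abstract homomorphism $\varphi:L\to\Aut(\g)$ with
Zariski dense image is continuous. If $\g$ is simple, then either the kernel of $\varphi$
is open, or $\varphi$ is an open map with $\varphi(L^\circ)=\Aut(\g)^\circ$.
\end{TheoremB}

No countability or generation hypothesis is made on $L$. For a connected Lie group with
Lie algebra $\g$, such as $\mathrm{Sp}_{2n}(\R)$, the theorem gives continuity modulo the
center. It also determines the locally compact topologies on all Zariski dense subgroups.

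\begin{CorollaryC}
Let $\g$ be simple, noncompact and of equal rank, and let $\Gamma\subseteq\Aut(\g)$ be a
Zariski dense subgroup. If $\Gamma$ carries a nondiscrete locally compact group topology,
then $\Gamma$ contains $\Aut(\g)^\circ$ and the topology is the Lie group topology.
\end{CorollaryC}

For profinite groups the method applies to all Lie groups and to their compact factors as
well. Since compact simple Lie algebras have equal rank, the next result contains the
theorem from \cite{NST} quoted above.

\begin{TheoremD}
Suppose that a profinite group has a dense abstract image in a Lie group $H$. Then no
simple factor of a Levi subalgebra of $H$ has equal rank.
\end{TheoremD}

Theorem B is false for compact and for complex simple Lie algebras. We do not decide
whether it holds for the other simple Lie algebras which are not of equal rank, for
instance $\mathfrak{sl}_n(\R)$ with $n\geq3$. These are listed in Section~\ref{Remarks}.

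The central case is that of a profinite group, and the argument has three ingredients.
First, if $\lambda$ is a unit in the profinite completion $\Zh$ of $\Z$, then
$(ab)^\lambda$ is a product of a conjugate of $a^\lambda$ and a conjugate of $b^\lambda$.
This is a classical consequence of the Galois action on characters. Second, a product of two
elements which are nearly Cartan involutions has its eigenvalues near the positive real
axis, no matter how far apart their fixed points are. Third, an equidistribution argument
allows us to vary $\lambda$ in spite of the discontinuity of $\varphi$. Together they confine
the arguments of certain eigenvalues to a finite set, which is impossible in a dense
subgroup. The passage to locally compact groups uses the results and the strategy of
\cite{KV}, and the theorem of Borel and Tits for the identity component.

\section{Powers in profinite groups}

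Let $K$ be a profinite group. For $a\in K$, the homomorphism $n\mapsto a^n$ extends to a
continuous homomorphism $\Zh\to K$, $\lambda\mapsto a^\lambda$. We write $\Zh^\times$ for
the group of units of the ring $\Zh=\prod_p\Z_p$, and we view each factor $\Z_p$ as an
additive subgroup of $\Zh$.

The first lemma is well known for finite groups. The same principle underlies Honda's
theorem on commutators \cite{Honda} and the rigidity method in Galois theory
\cite[Ch.~7]{Serre}.

\begin{lemma}\label{twist}
Let $a,b$ be elements of a profinite group and let $\lambda\in\Zh^\times$. Then there are
$x,y\in\overline{\langle a,b\rangle}$ with
\[
(ab)^\lambda=xa^\lambda x^{-1}\cdot yb^\lambda y^{-1}.
\]
\end{lemma}

\begin{proof}
Put $P=\overline{\langle a,b\rangle}$ and $c=ab$, and assume first that $P$ is finite. Then
$\lambda$ acts on $P$ like an integer $k$ prime to $|P|$. Let $C_a$ and $C_b$ be the
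conjugacy classes of $a$ and $b$. By Frobenius' formula \cite[\S7.2]{Serre}, the number of
pairs in $C_a\times C_b$ with product $c$ is
\[
\frac{|C_a|\,|C_b|}{|P|}\sum_\chi\frac{\chi(a)\chi(b)\chi(c^{-1})}{\chi(1)},
\]
where $\chi$ runs through the irreducible characters of $P$. This positive integer is fixed
by the automorphism of the $|P|$-th cyclotomic field which raises the $|P|$-th roots of unity
to their $k$-th powers. That automorphism sends $\chi(g)$ to $\chi(g^k)$, and
$|C_{g^k}|=|C_g|$ for all $g\in P$. Hence $c^k\in C_{a^k}C_{b^k}$.

In general, for each open normal subgroup $N$ of $P$, the pairs $(x,y)$ which solve the
equation modulo $N$ form a nonempty closed subset of $P\times P$. These sets have the finite
intersection property, so they have a common point.
\end{proof}

A group acting on a semisimple Lie algebra may permute its simple ideals. For this reason
we have to admit subgroups of finite index which are not closed.

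\begin{lemma}\label{finiteindex}
Let $K_0$ be a subgroup of finite index in a profinite group $K$ and let $a,b\in K_0$. Then
the closure $P$ of $\langle a,b\rangle$ in $K$ is contained in $K_0$.
\end{lemma}

\begin{proof}
By the theorem of Nikolov and Segal \cite{NS1}, every subgroup of finite index in a
topologically finitely generated profinite group is open. So $P\cap K_0$ is both closed and
dense in $P$.
\end{proof}

Let $\T\subseteq\CC^\times$ be the circle group. We need to understand the image of
$\Zh^\times$ under an abstract homomorphism from the additive group $\Zh$ to a torus.
Although $\pm1$ are the only integers in $\Zh^\times$, such a homomorphism can hardly
distinguish units from integers without small prime factors.

\begin{lemma}\label{units}
Let $f:\Zh\to\T^d$ be an abstract homomorphism. There is an integer $M\geq1$ such that
$f(n)$ lies in the closure of $f(\Zh^\times)$ for all integers $n\geq1$ prime to $M$.
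\end{lemma}

\begin{proof}
Let $E$ be the closure of $f(\Zh^\times)$ and put $S=\{t\in\T^d\mid tE\subseteq E\}$. This
is a closed submonoid of a compact group, and hence a subgroup. The set $E$ is a union of
cosets of $S$. We may therefore pass to the torus $\T^d/S$ and assume that $S$ is trivial.

For every prime $p$ we have $\Zh^\times+p\Z_p=\Zh^\times$. Hence $f(p\Z_p)\subseteq S$ is
trivial, and $f(\Z_p)$ has order $1$ or $p$. Let $\Pi$ be the set of primes for which the
order is $p$.

We claim that $\Pi$ is finite. Assume that it is not. For $p\in\Pi$ choose $x_p\in\Z_p$
such that some coordinate of $f(x_p)$ has real part at most $0$. This is possible because
$f(\Z_p)$ is a nontrivial subgroup of $\T^d$. Choose also $y_p\in\Z_p\setminus p\Z_p$ with
$f(y_p)$ as close to $1$ as possible. Since $f(\Z_p)$ has $p$ elements, the pigeonhole
principle shows that $f(y_p)\to1$ as $p\to\infty$ in $\Pi$. Along a subsequence, $f(x_p)$
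converges to some $t\neq1$. For every $\lambda\in\Zh^\times$ and every $p\in\Pi$, at least
one of $\lambda+x_p$ and $\lambda+x_p+y_p$ is a unit. In the limit we get
$f(\lambda)t\in E$. Thus $t\in S$, a contradiction.

Let $M$ be the product of the primes in $\Pi$, and let $e_p$ be the identity element of the
ring $\Z_p$. If $n\geq1$ is prime to $M$, then $\lambda=n+\sum_{p\mid n}e_p$ is a unit with
$f(\lambda)=f(n)$.
\end{proof}

\begin{proposition}\label{finiteness}
Let $\alpha:\Zh\to\T^d$ be an abstract homomorphism and let $\Omega\subseteq\T^d$ be an open
neighborhood of $\alpha(1)$. There is a finite set $\Theta\subseteq\T$ with the following
property. If $\beta:\Zh\to\T$ is an abstract homomorphism such that
\[
\re\beta(\lambda)\geq\tfrac12\qquad
\text{for all }\lambda\in\Zh^\times\text{ with }\alpha(\lambda)\in\Omega,
\]
then $\beta(1)\in\Theta$.
\end{proposition}

\begin{proof}
For a complex sequence $(s_n)$ and an integer $M\geq1$, let $\mathbb E_M(s_n)$ denote the
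limit, as $N\to\infty$, of the average of $s_n$ over the integers $1\leq n\leq N$ prime to
$M$, provided that it exists. For $u\in\T$ we put $m(u)=0$ if $u$ has infinite order. If
$u$ has finite order $r$, we let $m(u)$ be the average of the primitive $r$-th roots of
unity. Summing over each residue class modulo $M$ shows that
\begin{equation}\label{mean}
\mathbb E_M(u^n)=m(u)\qquad\text{if the order of $u$ is infinite or divides $M$.}
\end{equation}
The sum of the primitive $r$-th roots of unity is $0$ or $\pm1$, and their number tends to
infinity with $r$. So for each $\delta>0$ there are only finitely many $u\in\T$ with
$|m(u)|\geq\delta$.

Put $z=\alpha(1)$ and let $q$ be the number of components of $\overline{\langle z\rangle}$.
For every character $\chi$ of $\T^d$, the order of $\chi(z)$ is infinite or divides $q$. By
\eqref{mean} and the Stone--Weierstrass theorem, for every continuous function $h$ on $\T^d$
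the limit
\[
I(h)=\mathbb E_M\bigl(h(z^n)\bigr)
\]
exists for all multiples $M$ of $q$ and does not depend on $M$. Choose a continuous function
$h\geq0$ which vanishes outside $\Omega$, with $h(z)>0$. The points $z^{1+jq}$, for
$j\geq0$, are equidistributed in the coset $z\overline{\langle z^q\rangle}$. Hence $I(h)>0$,
and we may assume that $I(h)=1$. Next choose a finite linear combination of characters
$h_0=\sum_{\chi\in\mathcal F}c_\chi\chi$ with $|h_0-h|\leq\frac14$ everywhere. The set
\[
\Theta=\Bigl\{w\in\T\ \Big|\ \sum_{\chi\in\mathcal F}|c_\chi|\,
\bigl|m(\chi(z)w)\bigr|\geq\tfrac14\Bigr\}
\]
is finite by the previous paragraph.

Now let $\beta$ be as in the statement and put $w=\beta(1)$. Let $M$ be given by
Lemma~\ref{units} for $(\alpha,\beta):\Zh\to\T^{d+1}$. After replacing $M$ by a multiple, we
may assume that it is divisible by $q$ and by the order of each root of unity among the
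numbers $\chi(z)w$, for $\chi\in\mathcal F$. If $n\geq1$ is prime to $M$, then $(z^n,w^n)$
is a limit of points $(\alpha(\lambda),\beta(\lambda))$ with $\lambda\in\Zh^\times$. As
$\Omega$ is open, $z^n\in\Omega$ then implies $\re w^n\geq\frac12$. Therefore
\[
\re\bigl(h_0(z^n)w^n\bigr)\geq\tfrac12h(z^n)-\tfrac14
\]
for all $n\geq1$ prime to $M$. Applying $\mathbb E_M$ and \eqref{mean}, we obtain
$\re\sum_{\chi\in\mathcal F}c_\chi m(\chi(z)w)\geq\frac14$. Thus $w\in\Theta$.
\end{proof}

\section{Automorphisms of semisimple Lie algebras}

In this section $\g\neq0$ is a real semisimple Lie algebra with Killing form $B$ and a Cartan
involution $\theta$. From now on we write
\[
A=\Aut(\g)\qquad\text{and}\qquad G=A^\circ.
\]
The group $A/G$ is finite. Eigenvalues of elements of $A$ are taken on the complexification
$\g_\CC$.

The group $A$ preserves the Hermitian form $(x,y)=-B(x,\bar y)$ on $\g_\CC$. This form is
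in general indefinite, but $(\theta x,x)>0$ for all $x\neq0$. We put
\[
W=\bigl\{u\in A\ \big|\ (ux,x)\neq0\text{ and }|\arg(ux,x)|<\tfrac\pi6
\text{ for all nonzero }x\in\g_\CC\bigr\}.
\]
The proof of part (iii) below is the usual numerical range argument for the spectrum of a
product, as in \cite{Williams}. We apply it to the invariant indefinite form, so that the
estimate is unaffected by conjugation.

\begin{lemma}\label{sector}
\begin{enumerate}
\item The set $W$ is an open neighborhood of $\theta$ in $A$. It is invariant under
conjugation by $A$ and under inversion.
\item Every $u\in W$ has compact centralizer in $A$.
\item If $u,v\in W$, then every eigenvalue $\mu$ of $uv$ satisfies $|\arg\mu|<\frac\pi3$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to test the defining condition on a sphere in $\g_\CC$, which is compact. Hence
$W$ is open. The rest of (i) follows from $(gug^{-1}x,x)=(ug^{-1}x,g^{-1}x)$ and
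$(u^{-1}x,x)=\overline{(ux,x)}$.

For $u\in W$, the quadratic form $x\mapsto-B(ux,x)$ on $\g$ is positive definite. The
centralizer of $u$ is a closed subgroup of the orthogonal group of this form. This proves
(ii).

If $uvx=\mu x$ with $x\neq0$, then $vx=\mu u^{-1}x$ and therefore
$\mu=(vx,x)/(u^{-1}x,x)$. This proves (iii).
\end{proof}

For $u\in A$, let $\omega(u)\in[0,\pi]$ be the maximum of $|\arg\mu|$ over the eigenvalues
$\mu$ of $u$. The function $\omega$ is continuous.

\begin{lemma}\label{examples}
Suppose that $\g$ is simple.
\begin{enumerate}
\item There are $u,v\in W\cap\theta G$ and $g\in G$ with
$\omega(ugvg^{-1})\neq\omega(uv)$.
\item If $\g$ is noncompact, then some element of $\theta G$ has an eigenvalue whose
absolute value is not $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\g$ is compact, then $\theta=1$. Choose $u\in W\cap G$ different from $1$, put
$v=u^{-1}$, and choose $g\in G$ not commuting with $u$. Then $\omega(uv)=0$. On the other
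hand $ugvg^{-1}$ is a nontrivial orthogonal transformation, so $\omega(ugvg^{-1})>0$.

Let $\g$ be noncompact. It contains a $\theta$-invariant copy of $\mathfrak{sl}_2(\R)$ on
which $\theta$ is the negative transpose \cite[Prop.~6.52]{Knapp}. The adjoint action of
this subalgebra on $\g$ integrates to a homomorphism $\rho:\SL_2(\R)\to G$ with
$\theta\rho(s)\theta=\rho\bigl((s^{\mathsf T})^{-1}\bigr)$. If $s\in\SL_2(\R)$ has
eigenvalues $\nu^{\pm1}$, then the eigenvalues of $\rho(s)$ are integer powers of $\nu$, and
$\nu^2$ is among them. Let $r_t$ be the rotation by the angle $t$, and put
$d_\tau=\diag(\tau,\tau^{-1})$.

For small $t>0$, both $u=\rho(r_t)\theta$ and $v=\theta$ lie in $W\cap\theta G$, and
$\omega(uv)\geq2t>0$. For $g=\rho(d_\tau)$ we have $ugvg^{-1}=\rho(r_td_\tau^{-2})$. The
trace of $r_td_\tau^{-2}$ is $(\tau^2+\tau^{-2})\cos t$, which exceeds $2$ for large $\tau$.
Then all eigenvalues of $ugvg^{-1}$ are positive and $\omega(ugvg^{-1})=0$. This proves (i).
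For (ii) we note that the square of $\theta\rho(r_{\pi/2}d_2)$ is $\rho(-d_4)$, which has
the eigenvalue $16$.
\end{proof}

We turn to Zariski dense subgroups. The centralizer of $G$ in $A$ is trivial, so the same is
true for the centralizer of every Zariski dense subgroup $\Gamma\subseteq A$. Subgroups of
finite index in $\Gamma$ are again Zariski dense. It follows that \emph{a finite subgroup of
$A$ which is normalized by $\Gamma$ is trivial}. Recall that $\Gamma$ \emph{commensurates} a
subgroup $\Delta$ if $\Delta\cap\gamma\Delta\gamma^{-1}$ has finite index in $\Delta$ for all
$\gamma\in\Gamma$.

\begin{lemma}\label{dichotomy}
Suppose that $\g$ is simple and that a subgroup $\Delta\subseteq A$ is commensurated by a
Zariski dense subgroup $\Gamma\subseteq A$. Then $\Delta$ is discrete or its closure
contains $G$.
\end{lemma}

\begin{proof}
The Lie algebra of $\overline\Delta$ does not change when $\Delta$ is replaced by a subgroup
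of finite index. So it is a $\Gamma$-invariant subspace of $\ad(\g)\cong\g$. By Zariski
density it is an ideal.
\end{proof}

\begin{lemma}\label{normal}
Let $N$ be a normal subgroup of a topological group $Q$, and let $\varphi:Q\to A$ be an
abstract homomorphism. If the restriction of $\varphi$ to $N$ is continuous and has Zariski
dense image, then $\varphi$ is continuous.
\end{lemma}

\begin{proof}
Let $(x_i)$ be a net in $Q$ converging to $1$. The set of all $T\in\End(\g)$ with
$\varphi(x_i)T\varphi(x_i)^{-1}\to T$ is a linear subspace. It contains $\varphi(N)$ by
assumption. Being Zariski closed, it contains $G$, and hence also $\ad(Y)$ for all $Y\in\g$.
This means that $\ad(\varphi(x_i)Y)\to\ad(Y)$. Since $\ad$ is injective, $\varphi(x_i)\to1$.
\end{proof}

Discrete images are handled by the following result \cite[Proposition C]{KV}. Let $D$ be a
group whose torsion subgroups are finite and whose abelian subgroups are direct sums of cyclic
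groups. Then every abstract homomorphism from a locally compact group $L$ to $D$ is trivial on
$L^\circ$, and it has finite image if $L$ is compact. Applied to finite groups $D$, this shows
that \emph{$L^\circ$ lies in every subgroup of finite index in $L$}.

\begin{lemma}\label{discrete}
Let $\varphi:Q\to A$ be an abstract homomorphism with discrete image.
\begin{enumerate}
\item If $Q$ is a connected locally compact group, then $\varphi(Q)$ is trivial.
\item If $Q$ is a subgroup of finite index in a profinite group, then $\varphi(Q)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=\varphi(Q)$. An abelian subgroup of $D$ is discrete in its Zariski closure in
$\GL(\g)$, which is an abelian Lie group with finitely many components. It is therefore
finitely generated. A torsion subgroup of $D$ is virtually abelian by the Jordan--Schur
theorem \cite[\S36]{CR}, and hence finite. So the result just quoted applies to $D$, and (i)
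follows. In the situation of (ii), every element of $Q$ lies in a compact subgroup of $Q$ by
Lemma~\ref{finiteindex}. Thus $D$ is a torsion group and hence finite.
\end{proof}

\section{The proofs of Theorems A and D}

The following proposition is the main step. Note that a subgroup of $A$ which contains
$\theta G$ also contains $G$, and that $\theta G=G$ if $\g$ has equal rank.

\begin{proposition}\label{profinite}
Let $\g$ be a real simple Lie algebra, let $K_0$ be a subgroup of finite index in a profinite
group, and let $\varphi:K_0\to A$ be an abstract homomorphism. Then the closure of
$\varphi(K_0)$ does not contain $\theta G$.
\end{proposition}

\begin{proof}
Assume that it does. By Lemma~\ref{finiteindex}, all powers and all conjugating elements which
occur below lie in $K_0$.

Fix $a,b\in K_0$ with $\varphi(a),\varphi(b)\in W$, and consider the abstract homomorphism
\[
\alpha:\Zh\to A\times A,\qquad
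\alpha(\lambda)=\bigl(\varphi(a^\lambda),\varphi(b^\lambda)\bigr).
\]
Its image is abelian and centralizes $(\varphi(a),\varphi(b))$. By Lemma~\ref{sector}(ii),
the closure $T$ of the image is a compact abelian Lie group. We identify $T$ with a closed
subgroup of a torus $\T^d$ and choose an open set $\Omega\subseteq\T^d$ with
$\Omega\cap T=(W\times W)\cap T$. Then $\alpha(1)\in\Omega$. Let $\Theta$ be the finite set
which Proposition~\ref{finiteness} assigns to $\alpha$ and $\Omega$.

\smallskip\noindent
\emph{Claim. If $k\in K_0$ and if $\mu$ is an eigenvalue of $\varphi(akbk^{-1})$, then
$\mu/|\mu|\in\Theta$.}

Put $c=akbk^{-1}$. The commuting operators $\varphi(c^\lambda)$, for $\lambda\in\Zh$,
preserve the $\mu$-eigenspace of $\varphi(c)$ and have a common eigenvector in it. Its
eigenvalues define an abstract homomorphism $\eta:\Zh\to\CC^\times$ with $\eta(1)=\mu$. Put
$\beta=\eta/|\eta|$. Let $\lambda\in\Zh^\times$ with $\alpha(\lambda)\in\Omega$, so that
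$\varphi(a^\lambda)$ and $\varphi(b^\lambda)$ lie in $W$. By Lemma~\ref{twist}, applied to
$a$ and $kbk^{-1}$, there are $x,y\in K_0$ with
\[
\varphi(c^\lambda)=\varphi(x)\varphi(a^\lambda)\varphi(x)^{-1}\cdot
\varphi(yk)\varphi(b^\lambda)\varphi(yk)^{-1}.
\]
Both factors lie in $W$ by Lemma~\ref{sector}(i). Now Lemma~\ref{sector}(iii) gives
$\re\beta(\lambda)\geq\frac12$. Hence $\beta(1)\in\Theta$, and the claim is proved.

\smallskip
The set $\Theta$ does not depend on $k$. So the continuous function
$g\mapsto\omega\bigl(\varphi(a)g\varphi(b)g^{-1}\bigr)$ takes only finitely many values on
$\varphi(K_0)$, and hence on its closure. It is therefore constant on the connected group $G$.
We have shown that
\[
\omega(ugvg^{-1})=\omega(uv)\qquad\text{for all }g\in G
\]
whenever $u,v\in W\cap\varphi(K_0)$. Since $W$ is open and $\omega$ is continuous, the same
holds for all $u,v\in W\cap\theta G$. This contradicts Lemma~\ref{examples}(i).
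\end{proof}

In order to pass to compact groups we need a form of the conjugacy of maximal tori.

\begin{lemma}\label{tori}
Let $K$ be a compact group, let $a\in K$ and let $b\in aK^\circ$. Then $a$ commutes with
$kbk^{-1}$ for some $k\in K^\circ$.
\end{lemma}

\begin{proof}
If $K$ is a Lie group, then $a$ lies in a closed abelian subgroup which meets every
$K^\circ$-conjugacy class in $aK^\circ$, see \cite[IV, (4.2) and (4.3)]{BtD}. In general,
let $N$ run through the closed normal subgroups for which $K/N$ is a Lie group. Then
$K^\circ$ maps onto $(K/N)^\circ$, so the closed sets
$\{k\in K^\circ\mid[a,kbk^{-1}]\in N\}$ are nonempty. They have the finite intersection
property, and the subgroups $N$ have trivial intersection.
\end{proof}

\begin{proposition}\label{compact}
Let $\g$ be a noncompact real simple Lie algebra, let $K_0$ be a subgroup of finite index in
a compact group $K$, and let $\varphi:K_0\to A$ be an abstract homomorphism. Then the closure
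of $\varphi(K_0)$ does not contain $\theta G$.
\end{proposition}

\begin{proof}
Assume that it does. We have $K^\circ\subseteq K_0$, and $K_0/K^\circ$ has finite index in
the profinite group $K/K^\circ$. By Proposition~\ref{profinite}, the group
$\varphi(K^\circ)$ is not trivial. It is not discrete by Lemma~\ref{discrete}(i), so its
closure contains $G$ by Lemma~\ref{dichotomy}.

Choose $a\in K_0$ with $\varphi(a)$ in the open set $W\cap\theta G$. For $b\in aK^\circ$,
Lemma~\ref{tori} shows that $\varphi(b)$ is conjugate to an element of the centralizer of
$\varphi(a)$, which is compact by Lemma~\ref{sector}(ii). So all eigenvalues of $\varphi(b)$
have absolute value $1$. This property passes to the closure of $\varphi(aK^\circ)$, which
contains $\varphi(a)G=\theta G$. This contradicts Lemma~\ref{examples}(ii).
\end{proof}

\begin{proof}[Proof of Theorem A]
The Lie algebra $\g$ of $\Isom(X)$ is semisimple without compact ideals. The adjoint
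representation $\Isom(X)\to A$ maps the geodesic symmetries onto the Cartan involutions of
$\g$. These generate $G\cup\theta G$, because the products of two symmetries are the
transvections, which generate $\Isom(X)^\circ$. Let $\psi:K\to A$ be the composite of
$\varphi$ with the adjoint representation. If the theorem fails, then the closure of
$\psi(K)$ contains $\theta G$.

The automorphisms which preserve every simple ideal of $\g$ form an open subgroup $A_0$ of
finite index in $A$, and $\theta G\subseteq A_0$. Thus $K_0=\psi^{-1}(A_0)$ has finite index
in $K$, and the closure of $\psi(K_0)$ contains $\theta G$. The action of $K_0$ on any simple
ideal of $\g$ now contradicts Proposition~\ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\varphi:K\to H$ have dense image, with $K$ profinite. The group $H$ acts on the quotient
$\mathfrak s$ of its Lie algebra by the radical. The elements which preserve every simple
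ideal of $\mathfrak s$ form an open subgroup $H_0$ of finite index. Let $\g$ be such an ideal.
Then $H^\circ$ maps onto $\Aut(\g)^\circ$, so this group lies in the closure of the image of
$\varphi^{-1}(H_0)$ in $\Aut(\g)$. By Proposition~\ref{profinite}, $\g$ does not have equal
rank.
\end{proof}

\section{The proofs of Theorem B and Corollary C}

We use the following special case of the theorem of Borel and Tits \cite[Thm.~(A)]{BT}. Let
$k$ be $\R$ or $\CC$, let $\mathbf S$ be an absolutely simple adjoint $k$-isotropic group, and
let $\mathbf S(k)^+$ be the subgroup generated by the unipotent elements of $\mathbf S(k)$. It
coincides with the identity component of the Lie group $\mathbf S(k)$. Let $\mathbf G$ be an
absolutely simple adjoint $\R$-group. Then every abstract homomorphism
$\mathbf S(k)^+\to\mathbf G(\R)$ with Zariski dense image is the composite of the map induced
by a field homomorphism $\sigma:k\to\R$ and an $\R$-isogeny
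${}^\sigma\mathbf S\to\mathbf G$. Necessarily $k=\R$ and $\sigma$ is the identity.

\begin{proposition}\label{simple}
Let $\g$ be simple, noncompact and of equal rank. Let $L_0$ be a subgroup of finite index in a
locally compact group $L$, with the subspace topology, and let $\varphi:L_0\to A$ be an
abstract homomorphism with Zariski dense image. Then $\varphi$ is continuous. Moreover, either
its kernel is open in $L_0$, or $\varphi$ is an open map with $\varphi(L^\circ)=G$.
\end{proposition}

\begin{proof}
Recall that $L^\circ\subseteq L_0$ and that $\theta G=G$.

\smallskip\noindent
\emph{Case 1: $\varphi(L^\circ)$ is trivial.}

After dividing by $L^\circ$ we may assume that $L$ is totally disconnected. By van Dantzig's
theorem, $L$ has compact open subgroups. For each such subgroup $U$, the group $U\cap L_0$ has
finite index in the profinite group $U$ and is commensurated by $L_0$. By
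Proposition~\ref{profinite} and Lemma~\ref{dichotomy}, its image is discrete. By
Lemma~\ref{discrete}(ii), this image is finite.

We now argue as in the proof of \cite[Theorem D]{KV}. Choose $U$ such that
$F=\varphi(U\cap L_0)$ has minimal order. For $x\in L_0$, the image of
$U\cap xUx^{-1}\cap L_0$ lies in $F\cap\varphi(x)F\varphi(x)^{-1}$ and has at least $|F|$
elements. So $F$ is normalized by the Zariski dense group $\varphi(L_0)$ and is therefore
trivial. Thus the kernel of $\varphi$ is open in $L_0$, and $\varphi$ is continuous.

\smallskip\noindent
\emph{Case 2: $\varphi(L^\circ)$ is not trivial.}

Since $A/G$ is finite, $\varphi(L^\circ)\subseteq G$. By Lemmas~\ref{discrete}(i) and
\ref{dichotomy}, $\varphi(L^\circ)$ is dense in $G$. If $N$ is any normal subgroup of
$L^\circ$, then $\varphi(N)$ is dense in $G$ or discrete, again by Lemma~\ref{dichotomy}. In
the second case it is closed, hence normal in $G$, hence central, and so it is trivial. A
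solvable group cannot be dense in $G$, and neither can the image of a compact group, by
Proposition~\ref{compact}.

By the Gleason--Yamabe theorem \cite[\S4.6]{MZ}, $L^\circ$ has a compact normal subgroup $C$
such that $L^\circ/C$ is a Lie group. The previous paragraph shows in turn that $\varphi$ is
trivial on $C$, on the radical of $L^\circ/C$, and on the center of the resulting semisimple
quotient. So the restriction of $\varphi$ to $L^\circ$ factors through a finite product of
connected simple Lie groups with trivial center. Two commuting subgroups cannot both be dense
in $G$. Hence the restriction factors as
\[
L^\circ\longrightarrow S\xrightarrow{\ \psi\ }G,
\]
where the first map is the quotient map onto one of the simple factors and $\psi$ has dense
image. The group $S$ is noncompact by Proposition~\ref{compact}. Thus $S=\mathbf S(k)^+$ for
some $\mathbf S$ and $k$ as above.

A Cartan involution of a complex simple Lie algebra is conjugate linear and hence not inner.
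So $\g$ is absolutely simple, and the theorem of Borel and Tits applies to $\psi$. It shows
that $\psi$ is the restriction of an $\R$-isogeny. Therefore $\varphi$ maps $L^\circ$
continuously and openly onto $G$. By Lemma~\ref{normal}, $\varphi$ is continuous on $L_0$. It
is open because $G$ is open in $A$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For simple $\g$ this is Proposition~\ref{simple} with $L_0=L$. In general let
$\g_1,\dots,\g_r$ be the simple ideals of $\g$. They are noncompact and of equal rank. The
elements of $L$ which preserve all of them form a normal subgroup $L_0$ of finite index. The
group $\varphi(L_0)$ is Zariski dense in $A$, and so its image in each $\Aut(\g_i)$ is Zariski
dense. By Proposition~\ref{simple}, each homomorphism $L_0\to\Aut(\g_i)$ is continuous. Hence
$\varphi$ is continuous on $L_0$, and on $L$ by Lemma~\ref{normal}.
\end{proof}

\begin{proof}[Proof of Corollary C]
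Let $L$ be the group $\Gamma$ with the given topology. The inclusion $L\to A$ has trivial
kernel, which is not open. By Theorem B the inclusion is continuous and open, and its image
contains $G$.
\end{proof}

\section{Some remarks on the hypotheses}\label{Remarks}

We end with examples of a familiar kind which show where the theorems stop, and with the cases
which remain open.

\smallskip\noindent
\emph{Complex groups.} Let $t\in\Z_p$ be transcendental. There is a field embedding
$\Q_p\to\CC$ which sends $t$ to a nonreal transcendental number $\tau$ with $|\tau|<1$. The
image of $\Z_p$ contains the lattices $\tau^n(\Z+\tau\Z)$ for all $n\geq0$, so it is dense in
$\CC$. Since $\SL_2(\CC)$ is generated by elementary matrices, $\SL_2(\Z_p)$ has a dense image
in $\PSL_2(\CC)$. The same construction works for every simply connected Chevalley group. So
Theorem B fails for all complex simple Lie algebras, and $\Isom(X)$ cannot be replaced by its
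identity component in Theorem A.

\smallskip\noindent
\emph{Compact ideals.} The limit along a nonprincipal ultrafilter is a discontinuous
surjective homomorphism $\SO(3)^{\mathbb N}\to\SO(3)$, and likewise for every compact simple
Lie group. Thus compact ideals have to be excluded in Theorem B, and Theorem D does not extend
to connected compact groups.

\smallskip\noindent
\emph{Zariski density.} Composing a discontinuous $\Q$-linear map $\R\to\R$ with a unipotent
one-parameter subgroup gives a discontinuous homomorphism from $\R$ to any noncompact simple
Lie group. So some largeness assumption on the image is needed.

\smallskip\noindent
\emph{Finite simple groups.} The classification of the finite simple groups enters only
through Lemma~\ref{finiteindex}, and that lemma is trivial when $K_0=K$. Our proofs are
therefore independent of the classification if $X$ is irreducible in Theorem A, if $\g$ is
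simple in Theorem B, and if $H$ is connected in Theorem D.

\smallskip\noindent
\emph{The remaining real forms.} By the classification of real simple Lie algebras
\cite[Ch.~X]{Helgason}, those which are neither complex nor of equal rank are
\[
\mathfrak{sl}_n(\R)\ (n\geq3),\qquad
\mathfrak{su}^*(2n)\ (n\geq2),\qquad
\mathfrak{so}(p,q)\ (p,q\text{ odd},\ p+q\geq8),\qquad
\mathfrak e_{6(6)},\qquad \mathfrak e_{6(-26)}.
\]
In particular, the problem from the introduction is now settled for all real simple Lie
algebras of the types $A_1$, $B_n$, $C_n$, $G_2$, $F_4$, $E_7$ and $E_8$: continuity is
automatic if and only if the algebra is neither compact nor complex. For the algebras in the
list, Theorem A excludes a dense image of a compact group in $\Aut(\g)$. We do not know whether
a profinite group can have a dense abstract image in $\SL_3(\R)$.

\end{document}
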